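\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcounter{numpar}[section]
\renewcommand*{\thenumpar}{\thesection.\arabic{numpar}}
\newcommand*{\newpar}[1]{\refstepcounter{numpar}\medskip\textbf{\thenumpar.#1}}
\newcounter{numitem}[section]
\newcommand*{\newitem}{\refstepcounter{numitem}\medskip\textbf{\thenumitem. }}

\newcommand*{\wt}{\widetilde}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\bbZ}{\mathbb Z}
\newcommand*{\EE}{\mathsf E}
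\newcommand*{\PP}{\mathsf P}
\newcommand*{\QQ}{\mathsf Q}
\newcommand*{\sfs}{\mathsf s}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Semimartingale functions in their own filtration]{On functions of a diffusion that are\\semimartingales in their own filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical criteria for a function $f(B)$ of a $d$-dimensional Brownian motion to be a semimartingale refer to the filtration of $B$. We ask whether they also decide if $f(B)$ is a semimartingale in its own filtration, and prove that they do if and only if $d=1$. On the line the result holds for all Borel functions and, before the exit time, for all diffusions with $\log|\sigma|$ of locally finite variation. It fails for a continuous coefficient $\sigma$ of finite $p$-variation for every $p>1$. For $d\ge2$ we construct $f\in C^{1,\alpha}$ such that $f(B)$ is a semimartingale in its own filtration, but loses this property in the Brownian filtration at the hitting time of a level. We also find the sharp exponent of this phenomenon: if $f$ is locally Lipschitz and $f(B)$ is a semimartingale in some filtration, then $f(B)-\int\nabla f(B)\cdot dB$ has finite $p$-variation for all $p>4/3$, and for $d\ge2$ the number $4/3$ cannot be lowered.
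\end{abstract}

\maketitle

%============================================
\section{Introduction}
\label{sec:intro}
Whether a process is a semimartingale depends on the filtration. By Stricker's theorem, the smallest filtration is the most favourable one. This paper is about the converse of that theorem for functions of diffusions.

\newpar{}
Two examples explain the problem.

\begin{example}
\label{ex:1}
Let $B$ be a one-dimensional $(\cF_t)$-Brownian motion. \c{C}inlar, Jacod, Protter and Sharpe \cite[Th.~5.5]{CJPS} showed that $g(B)$ is an $(\cF_t)$-semimartingale exactly when $g$ is a difference of two convex functions. Take a Lipschitz $g$ whose derivative is $1$ on a Borel set $E$ and $-1$ off $E$. The criterion requires $E$ to be, up to a null set, a locally finite union of intervals. However, $g(B)$ has quadratic variation $t$ for every $E$, and it need not determine $B$. An observer who sees only $g(B)$ has fewer integrands at hand than one who sees $B$, and the criterion does not say whether $g(B)$ is a semimartingale for this observer.
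\end{example}

\begin{example}
\label{ex:2}
The two observers can disagree. Let $B^H$ be a fractional Brownian motion independent of $B$, with $H\in(1/2,1)$. Then $B+B^H$ is not a semimartingale in the filtration of $(B,B^H)$. Cheridito~\cite{Cheridito} proved that it is one in its own filtration if and only if $H>3/4$.
\end{example}

Call a process an \emph{intrinsic semimartingale} if it is a semimartingale in its own filtration. This is a property of the law of the process. It is the relevant notion when, for instance, a price is modelled as a function of unobserved factors.

\smallskip\noindent
\textbf{Question~I.}
\emph{Let $B$ be a $d$-dimensional $(\cF_t)$-Brownian motion and $f$ a Borel function. If $f(B)$ is an intrinsic semimartingale, must it be an $(\cF_t)$-semimartingale?}

\smallskip
We show that the answer is yes for $d=1$ and no for every $d\ge2$.

\newpar{}
In the filtration $(\cF_t)$, results pass from Brownian motion to one-dimensional diffusions by a change of scale and time. The time change need not be observable from a function of the diffusion, so the next question is a separate one.

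\smallskip\noindent
\textbf{Question~II.}
\emph{For which one-dimensional diffusions does the answer to Question~I remain positive?}

\smallskip
Before the exit time it suffices that the logarithm of the diffusion coefficient has locally finite variation. Finite $p$-variation for all $p>1$ does not suffice.

For a locally Lipschitz $f$ on $\bbR^d$ one has Fukushima's decomposition
\begin{equation}
\label{eq:fuk}
f(B_t)=f(B_0)+\int_0^t\nabla f(B_u)\cdot dB_u+N^f_t,
\end{equation}
in which $N^f$ has zero quadratic variation. Thus $f(B)$ is an $(\cF_t)$-semimartingale exactly when $N^f$ has finite variation.

\smallskip\noindent
\textbf{Question~III.}
\emph{How rough can $N^f$ be if $f(B)$ is an intrinsic semimartingale?}

\smallskip
In every dimension $d\ge2$ the critical variation exponent turns out to be $4/3$. It is the reciprocal of the threshold in Example~\ref{ex:2}, although here the two summands are neither Gaussian nor independent.

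\newpar{}
Our starting point is the paper of Mijatovi\'c and Urusov~\cite{MU}. For a one-dimensional diffusion $Y$ and a difference of convex functions $g$, they give an integral test for $g(Y)$ to remain an $(\cF_t)$-semimartingale at the exit time. They also show that the property is lost in one of two ways. In a non-semimartingale \emph{of the first kind} the martingale part converges at the exit time and the drift has infinite variation. Our example for $d\ge2$ is of this kind, and its infinite variation disappears when the filtration is shrunk.

The general criterion of~\cite{CJPS} rests on the structure of additive functionals in the filtration of the Markov process. Non-Markovian versions of the one-dimensional criterion are due to Prokaj and Bondici~\cite{PB} and to Criens and Urusov \cite[App.~B]{CU}; there too the process and its image are considered in one filtration. The same is true of Tehranchi's theorem~\cite{Tehranchi} on maps preserving Brownian motion. The closest result about laws that we know of is Dudley's~\cite{Dudley}: for a standard Brownian motion on the line and a continuous $g$, the law of $g(B)$ is absolutely continuous with respect to that of $B$ only if $g(x)=\pm x$. We are not aware of earlier work on Questions~I--III.

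Three known ideas enter the proofs. These are the approximation of local time by crossings, the behaviour of~\eqref{eq:fuk} under time reversal, which goes back to Lyons and Zheng~\cite{LZ}, and the averaging of a drift over level sets, as in the theory of effective dynamics~\cite{LL}.

The results are stated in Section~\ref{sec:main}, and the two counterexamples are built in Section~\ref{sec:ex}. Section~\ref{sec:cross} contains the crossing estimates that replace the theory of additive functionals. The positive results are proved in Section~\ref{sec:proofs}. The known facts that we use are listed in Appendix~\ref{app}.

%============================================
\section{Setting and Notations}
\label{sec:set}
\newpar{}
The space $(\Omega,\cF,(\cF_t),\PP)$ satisfies the usual conditions, and $(\cF^X_t)$ is the usual augmentation of the filtration generated by a process $X$.

\begin{definition}
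A process $X$ is an \emph{intrinsic semimartingale} if its paths are a.s.\ c\`adl\`ag and it is an $(\cF^X_t)$-semimartingale.
\end{definition}

By Proposition~\ref{prop:filt}(i), this means that $X$ is a semimartingale in \emph{some} filtration. We use the following notation.
\begin{itemize}
\item $L^y_t(X)$ is the local time of a continuous semimartingale $X$, chosen c\`adl\`ag in $y$, and $L^y_{s,t}=L^y_t-L^y_s$.
\item $\Var_{s,t}A$ is the variation of $A$ on $[s,t]$, $\Var A_t=\Var_{0,t}A$, and $|dA|$ is the associated measure.
\item A \emph{crossing} of $(a,b)$ by $X$ is a time interval $[u,u']$ with $\{X_u,X_{u'}\}=\{a,b\}$ and $a<X<b$ on $(u,u')$. The number of crossings contained in $[s,t]$ is $D^X_{s,t}(a,b)$.
\item $dw_c$ is the atomless part of the Stieltjes measure of a function $w$ of locally finite variation.
\item $C$ and $c$ are positive constants that may change from line to line.
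\end{itemize}

\newpar{}
In dimension one we adopt the framework of~\cite{MU}. Let $J=(l,r)$ with $-\infty\le l<r\le\infty$, let $W$ be an $(\cF_t)$-Brownian motion, and let
\begin{equation}
\label{eq:sde}
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=x_0\in J.
\end{equation}
We assume the Engelbert--Schmidt conditions: $\sigma$ has no zeros, and $1/\sigma^2$ and $\mu/\sigma^2$ are locally integrable on $J$. The process is absorbed at its exit time $\zeta$ from $J$. An endpoint of $J$ is an \emph{exit point} if $Y$ reaches it in finite time with positive probability. The scale function is denoted by $\sfs$, so that $\sfs'=\exp(-\int2\mu/\sigma^2)$; it is finite at exit points.

%============================================
\section{Characterisation of the Intrinsic Semimartingale Property}
\label{sec:main}
\textbf{Case $d=1$.}
Let $g$ be a real Borel function defined on $J$ and at the exit points. Consider the conditions
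\begin{gather}
\label{eq:bv1}
\log|\sigma|\text{ has finite variation on compact subintervals of }J,\\
\label{eq:bv2}
\log(\sfs'|\sigma|)\text{ has finite variation near each exit point.}
\end{gather}
The second one is void if $Y$ does not exit $J$.

\begin{theorem}
\label{th:one}
Assume~\eqref{eq:bv1}.

(i) If $g(Y)$ is an intrinsic semimartingale, then $g$ is a difference of two convex functions on $J$.

(ii) If \eqref{eq:bv2} also holds, then $g(Y)$ is an intrinsic semimartingale if and only if it is an $(\cF_t)$-semimartingale.
\end{theorem}

The tests of \cite{CJPS} and \cite{MU} therefore describe the law of $g(Y)$. In the Brownian case we obtain the following.

\begin{corollary}
\label{cor:bm}
Let $B$ be a one-dimensional Brownian motion and $g$ a Borel function. There is a filtration in which $g(B)$ is a semimartingale if and only if $g$ is a difference of two convex functions.
\end{corollary}

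Condition~\eqref{eq:bv1} plays no role in the filtration $(\cF_t)$. Here it is sharp in the scale of $p$-variation.

\begin{theorem}
\label{th:rough}
Let $J=\bbR$, $\mu\equiv0$ and $x_0=0$. There exist a Lipschitz function $g$ and a continuous $\sigma>0$, of finite $p$-variation on compact intervals for all $p>1$, such that $g(Y)$ is an intrinsic semimartingale, $g$ is not a difference of convex functions, and $g(Y)$ is not an $(\cF_t)$-semimartingale.
\end{theorem}

\smallskip
\textbf{Case $d\ge2$.}
Let $B$ be a $d$-dimensional $(\cF_t)$-Brownian motion with a deterministic starting point, and let $N^f$ be given by~\eqref{eq:fuk}.

\begin{theorem}
\label{th:hidden}
Let $d\ge2$, $B_0=(1,0,\dots,0)$ and $\alpha\in[1/2,1)$. There exists $f\in C^1(\bbR^d)$, with a bounded $\alpha$-H\"older gradient, such that:

(i) $\{f=0\}=\{x_1=0\}$, and $f$ is of class $C^\infty$ off this hyperplane;

(ii) $f(B)$ is an intrinsic semimartingale;

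(iii) if $\tau_0$ is the time at which $f(B)$ hits zero, then a.s.\ $N^f$ has infinite $p$-variation on $[0,\tau_0]$ for every $p<2/(1+\alpha)$.

In particular, neither $f(B)$ nor $f(B^{\tau_0})$ is an $(\cF_t)$-semimartingale.
\end{theorem}

No such function exists for $\alpha=1$, since It\^o's formula then applies. For $\alpha=1/2$ statement~(iii) covers all $p<4/3$. One cannot go further, even with less regular functions.

\begin{theorem}
\label{th:43}
Let $f\colon\bbR^d\to\bbR$ be locally Lipschitz. If $f(B)$ is an intrinsic semimartingale, then a.s.\ $N^f$ has finite $p$-variation on compact intervals for every $p>4/3$.
\end{theorem}

\begin{remark}
Let $p_d$ be the infimum of those $p\ge1$ for which $N^f$ has locally finite $p$-variation whenever $f$ is locally Lipschitz on $\bbR^d$ and $f(B)$ is an intrinsic semimartingale. The results above give
\[
p_1=1,\qquad p_d=4/3\quad\text{for all }d\ge2.
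\]
We do not settle the endpoint $p=4/3$, and for $d\ge2$ we do not give an analytic description of all $f$ for which $f(B)$ is an intrinsic semimartingale.
\end{remark}

%============================================
\section{Examples}
\label{sec:ex}
\newpar{ Answer to Question~I for $d\ge2$.}
We prove Theorem~\ref{th:hidden}. The function will depend on $(x_1,x_2)$ only, so we take $d=2$.

The quadratic variation of $f(B)$ reveals $|\nabla f|(B)$. We therefore let $f$ solve the eikonal equation $|\nabla f|=1$ on most of the plane, with level lines that oscillate rapidly. The observer then cannot locate $B$ along the level line, and the drift $\frac12\Delta f(B)$ averages out. Such solutions exist only in narrow strips, which we join by much narrower seams.

\smallskip
\emph{The function.}
Let $\ell,\rho>0$ be such that $\theta:=\rho/\ell$ is small. Start at the point $(\rho\theta\cos v,\rho v)$ of the curve $x_1=\rho\theta\cos(x_2/\rho)$ and move the signed distance $\ell t$ along the normal. The resulting point is given by
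\[
\frac{x_1}\ell=\theta^2\cos v+\frac tq,\qquad
\frac{x_2}\rho=v+\frac{t\sin v}q,\qquad q=(1+\theta^2\sin^2v)^{1/2}.
\]
The right-hand sides are smooth in $(t,v,\theta^2)$. For $\theta=0$ they define a diffeomorphism of the cylinder $(-1,1)\times\bbR/2\pi\bbZ$ with first component $t$. For small $\theta$ the restriction to $|t|<3/4$ thus has an inverse, defined for $|x_1|\le\ell/2$, that depends smoothly on $\theta^2$. So the signed distance $\ell t$, whose gradient has norm one, equals
\[
x_1+\rho\theta\,\Psi_\theta(x_1/\ell,x_2/\rho),\qquad|x_1|\le\ell/2.
\]
Here $\Psi_\theta$ is $2\pi$-periodic in the second variable, and it and each of its derivatives are bounded uniformly in small $\theta$. Taking $v=0$ and $v=\pi$ gives $\Psi_\theta(\cdot,0)=-1$ and $\Psi_\theta(\cdot,\pi)=1$. Multiply $\rho\theta\Psi_\theta(x_1/\ell,x_2/\rho)$ by a smooth function $\chi(x_1)$ that equals one for $|x_1|\le\ell/2-\rho$, vanishes near $\pm\ell/2$, and satisfies $|\chi^{(k)}|\le C\rho^{-k}$ for $k\le3$.

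For $n\ge n_0$, with $n_0$ large, we take
\[
\ell=2^{-n^2},\qquad\rho=\ell^{1/(1-\alpha)},\qquad\text{so that}\quad\theta=\rho^\alpha\le\ell.
\]
The index $n$ is omitted from these parameters, and constants do not depend on $n$. The lines $\{x_1\in\ell\bbZ\}$ that lie in $\Sigma_n=\{2^{-n}\le x_1\le2^{-n+1}\}$ are called \emph{seams}. Between each two consecutive seams place a translate, in $x_1$, of the function just built. This defines a smooth function $\psi_n$ on $\bbR^2$ that vanishes off $\Sigma_n$, has period $2\pi\rho$ in $x_2$, and satisfies
\begin{equation}
\label{eq:psi1}
|\nabla^k\psi_n|\le C\theta\rho^{1-k},\qquad k=0,1,2,3.
\end{equation}
The \emph{core} of $\Sigma_n$ consists of its points at distance more than $\rho$ from the seams. With $e_1=(1,0)$, we have in the core
\begin{equation}
\label{eq:psi2}
|e_1+\nabla\psi_n|=1,\quad|\partial_1^2\psi_n|\le C\theta^2/\ell,\quad
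\psi_n(x_1,\pi\rho)-\psi_n(x_1,0)=2\rho\theta.
\end{equation}
Set
\[
f=x_1+\sum_{n\ge n_0}\psi_n,\qquad X=f(B).
\]
By~\eqref{eq:psi1} the gradients $\nabla\psi_n$ are uniformly $\alpha$-H\"older, and their supports are disjoint. So $f$ has the required regularity. As $\partial_1f\ge1/2$ for large $n_0$, statement~(i) follows.

\begin{lemma}
\label{lem:drift}
Let $b_n$ be the $(\cF^X_t)$-predictable projection of $\frac12\Delta\psi_n(B)$. For every $T<\infty$,
\[
\EE\int_0^T|b_n(t)|\,dt\le C_T\,n^22^{-n}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\log(1/\theta)\le Cn^2$, $h=2\lambda\rho^2$ and $\delta=4\lambda\rho$. By~\eqref{eq:psi1}, $|\Delta\psi_n|\le C/\ell$ and $|\nabla\Delta\psi_n|\le C/(\ell\rho)$. Fix $t\ge h$ and a functional $H$ of $(X_u)_{u\le t}$ with $|H|\le1$. We estimate
\[
R:=\bigl|\EE\bigl[H\,\Delta\psi_n(B_t)\,\big|\,\cF_{t-h}\bigr]\bigr|.
\]
Work conditionally on $\cF_{t-h}$ and shift time, so that $B$ starts at $x$ and runs on $[0,h]$. Then $H=\Phi(X-X_0)$ with $|\Phi|\le1$. The event $E=\{\sup_{u\le h}|B^1_u-x_1|<\delta\}$ has probability at least $1-4\theta^4$. There are three cases.

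(a) If $x$ is within distance $\delta+\rho$ of a seam, we use $R\le C/\ell$.

(b) If this is not so and $x\notin\Sigma_n$, then $\Delta\psi_n(B_h)=0$ on $E$, and $R\le C\theta^4/\ell$.

(c) In the remaining case $B$ stays in the core on $E$. We claim that $R\le C\lambda\theta/\ell$. Let $\nu$ be the unit vector in the direction of $e_1+\nabla\psi_n$, and $\nu^\perp$ its rotation by $\pi/2$. Define
\[
\beta^1=\int_0^\cdot\nu(B_u)\cdot dB_u+\frac12\int_0^\cdot\Delta\psi_n(B_u)\,du,\qquad
\beta^2=\int_0^\cdot\nu^\perp(B_u)\cdot dB_u.
\]
By~\eqref{eq:psi2}, $X-X_0=\beta^1$ on $E$. Since $|\nu-e_1|\le C\theta$,
\[
\EE|B_h-x-\beta_h|\le C\theta\sqrt h+Ch/\ell\le C\lambda\theta\rho.
\]
Hence
\begin{equation}
\label{eq:R}
R\le\bigl|\EE\bigl[\Phi(\beta^1)\,\Delta\psi_n(x+\beta_h)\bigr]\bigr|+C\lambda\theta/\ell.
\end{equation}
The process $\beta$ is a planar Brownian motion plus a drift bounded by $C/\ell$. By Girsanov's theorem and Pinsker's inequality, its law on $[0,h]$ is within $C\sqrt h/\ell\le C\lambda\theta$ of Wiener measure in total variation. So in~\eqref{eq:R} we may take $\beta^1$ and $\beta^2$ to be independent Brownian motions.

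Now integrate over $\beta^2_h$. This multiplies the $k$th Fourier coefficient of $\Delta\psi_n(y_1,\cdot)$ by $e^{-k^2h/(2\rho^2)}=\theta^{k^2}$, where $y_1=x_1+\beta^1_h$. The result is within $C\theta/\ell$ of the mean of $\Delta\psi_n(y_1,\cdot)$ over a period. That mean equals the mean of $\partial_1^2\psi_n(y_1,\cdot)$. By~\eqref{eq:psi2} it is at most $C\theta^2/\ell$ in absolute value, except with probability $4\theta^4$. This proves the claim.

The first coordinates of the points in case~(a) form a set of measure at most $C2^{-n}\delta/\ell\le C2^{-n}\lambda\theta$. Those in case~(c) form a set of measure at most $2^{-n}$. The mean time that $B^1$ spends in a set before $T$ is at most $C_T$ times its measure. Taking $H=\sgn b_n(t)$, and using the trivial bound for $t<h$, we get
\[
\EE\int_0^T|b_n(t)|\,dt\le C_T\bigl(2^{-n}\lambda\theta/\ell+\theta^4/\ell+h/\ell\bigr).
\]
The lemma follows because $\theta\le\ell=2^{-n^2}$.
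\end{proof}

\emph{Proof of~(ii).}
Let $f_m=x_1+\sum_{n\le m}\psi_n$. For $s<t$ and a bounded $\cF^X_s$-measurable $H$, It\^o's formula gives
\[
\EE\bigl[H(f_m(B_t)-f_m(B_s))\bigr]=\EE\Bigl[H\int_s^t\sum_{n\le m}b_n(u)\,du\Bigr].
\]
We have $f_m\to f$ uniformly. By Lemma~\ref{lem:drift}, the process $\int_0^\cdot\sum_nb_n(u)\,du$ has integrable variation on compact intervals, and $X$ minus this process is an $(\cF^X_t)$-martingale.

\smallskip
\emph{Proof of~(iii).}
Let $S_n$ be the hitting time of the middle line of $\Sigma_n$, and $S_n'$ the next exit time from $\Sigma_n$. Then $S_n<S_n'\le S_{n+1}<\tau_0$. On $[S_n,S_n']$ the increments of $N^f$ are those of $\psi_n(B)-M^n$, where $M^n=\int_{S_n}^\cdot\nabla\psi_n(B)\cdot dB$. Put $Q_n=\la M^n\ra_{S_n'}$. Since $Q_n\le C\theta^2(S_n'-S_n)$, we have $\EE[Q_n^2|\cF_{S_n}]\le C\theta^416^{-n}$.

By~\eqref{eq:psi2}, the mean of $|\partial_2\psi_n|^2$ over a period is at least $c\theta^2$ in the core. From time $S_n+\rho^2$ on, $B^2$ modulo $2\pi\rho$ has conditional density at least $c/\rho$, given $\cF_{S_n}$ and $B^1$. The mean time spent in the core during $[S_n,S_n']$ is at least $c4^{-n}$, and $\rho^2=o(4^{-n})$. So $\EE[Q_n|\cF_{S_n}]\ge c\theta^24^{-n}$. The Paley--Zygmund inequality yields
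\[
\PP(Q_n\ge c\theta^24^{-n}\,|\,\cF_{S_n})\ge c.
\]

Let $a=C\rho\theta$ be the bound for $|\psi_n|$ in~\eqref{eq:psi1}, and $k_n=\lfloor8^{-n}\rho^{-2}\rfloor$. A Brownian motion makes $k_n$ successive moves of size $3a$ in mean time $9a^2k_n\le C\theta^28^{-n}$. By the Dambis--Dubins--Schwarz theorem and Markov's inequality, for large $n$ the martingale $M^n$ makes $k_n$ such moves before $S_n'$ with conditional probability at least $c$. By the conditional Borel--Cantelli lemma this happens a.s.\ for infinitely many $n$. During each move $N^f$ changes by at least $a$, and
\[
k_na^p\ge c\,8^{-n}\rho^{\,p(1+\alpha)-2}\to\infty\qquad\text{if }p<2/(1+\alpha).
\]
Theorem~\ref{th:hidden} is proved.

\newpar{ A Counterexample for Question~II.}
We prove Theorem~\ref{th:rough}. This time the hidden variable is the sign of the diffusion. Take a continuous $\beta\colon[0,\infty)\to[-1/2,1/2]$ that is smooth on $(0,\infty)$, vanishes on $[1/2,\infty)$, and equals $\sin(\log y)/\log y$ for small $y>0$. Then
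\begin{equation}
\label{eq:beta}
|\beta(y)|+y|\beta'(y)|\le C/|\log y|\quad\text{on }(0,1/2),\qquad\int_0^{1/2}|\beta'(y)|\,dy=\infty.
\end{equation}
Set $k(\pm y)=(1\pm\beta(y))e^{-y^2}$ for $y\ge0$. Let $\varphi\colon\bbR\to\bbR$ be the inverse of $y\mapsto\int_0^ydv/k(v)$, so that $\varphi'=k\circ\varphi$, and put
\[
\sigma=1/\varphi',\qquad g=|\varphi|.
\]
On $[e^{-j-1},e^{-j}]$ both the size and the variation of $\beta$ are $O(1/j)$. Hence $\sigma$ has locally finite $p$-variation for all $p>1$. By~\eqref{eq:beta}, $g'$ has infinite variation near zero. So $g$ is not a difference of convex functions, and $X=g(Y)$ is not an $(\cF_t)$-semimartingale by Proposition~\ref{prop:MU}.

Let $\xi=\varphi(Y)$, so that $X=|\xi|$. Away from zero, $\xi$ has unit diffusion coefficient and drift $k'/(2k)$. Therefore $X$ has there the drift
\[
b_t=\bar b(X_t)+\sgn(\xi_t)\,\wt b(X_t),\qquad
\wt b=\frac{\beta'}{2(1-\beta^2)},\quad\bar b(y)=-y-\beta(y)\wt b(y).
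\]
Let $P^\pm_y$ be the law of $X$ when $\xi_0=\pm y$, with $0<y<1/2$. After the first zero of $X$ the two laws agree. Before it the drifts differ by $2\wt b$, and the Green function is at most $C(y\wedge v)$ at points $v\le1/2$. Girsanov's theorem and Pinsker's inequality give
\[
\|P^+_y-P^-_y\|_{\mathrm{TV}}^2\le C\int_0^{1/2}(y\wedge v)\,\beta'(v)^2\,dv\le C/|\log y|.
\]

First start $\xi$ from its stationary law, which is proportional to $k(y)\,dy$. It is then reversible. Given $X_t=y$, we have $\xi_t=\pm y$ with probability $(1\pm\beta(y))/2$, and in these two cases $(X_{t-u})_{u\le t}$ is distributed according to $P^\pm_y$. So for each functional $H$ of $(X_u)_{u\le t}$ with $|H|\le1$,
\[
\bigl|\EE[H\sgn\xi_t\,|\,X_t=y]\bigr|\le C|\log y|^{-1/2},\qquad0<y<1/2.
\]
Define $\hat b$ by replacing $\sgn\xi$ in $b$ with its $(\cF^X_t)$-predictable projection. By~\eqref{eq:beta},
\[
\sup_t\EE|\hat b_t|\le C+C\int_0^{1/2}\frac{dy}{y|\log y|^{3/2}}<\infty.
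\]
Choose smooth convex $F_j$ that vanish near zero, with $0\le F_j'\uparrow1$ on $(0,\infty)$. By It\^o's formula and projection, $F_j(X)-\int_0^\cdot F_j'(X_u)\hat b_u\,du$ is an $(\cF^X_t)$-submartingale. So is its $L^1$-limit $X-\int_0^\cdot\hat b_u\,du$. Thus the stationary process $X$ is an intrinsic semimartingale. The same holds for $X$ shifted to its first zero, which has the law of $g(Y)$ with $Y_0=0$. This proves Theorem~\ref{th:rough}.

%============================================
\section{Crossings of Continuous Semimartingales}
\label{sec:cross}
Crossing numbers, quadratic variation and local times can be read off the path. They therefore allow us to compare processes that are semimartingales in different filtrations. The first lemma is a variant of the downcrossing theorem \cite[Ch.~VI, Th.~1.10]{RY}.

\begin{lemma}
\label{lem:cross}
Let $X$ be a continuous semimartingale, $s\ge0$ and $a<b$. Then, for $t\ge s$,
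\begin{equation}
\label{eq:cross}
(b-a)^2D^X_{s,t}(a,b)=\int_s^tI_{(a,b)}(X)\,d\la X\ra+2\int_s^tK\,dX-R_t,
\end{equation}
where $K$ is predictable, $|K|\le(b-a)I_{(a,b)}(X)$ and $0\le R\le2(b-a)^2$. If $y\le a_n<b_n$ and $b_n\to y$, then
\begin{equation}
\label{eq:crosslim}
(b_n-a_n)D^X_{s,t}(a_n,b_n)\to L^y_{s,t}(X)\quad\text{in probability.}
\end{equation}
\end{lemma}

\begin{proof}
Let $T_0$ be the first visit to $\{a,b\}$ from time $s$ on, and $T_{j+1}$ the first visit to the other level after $T_j$. On $[T_j,T_{j+1}]$ apply the It\^o--Tanaka formula to $((X-a)^+)^2$ if $X_{T_j}=a$, and to $((b-X)^+)^2$ otherwise. If $a<X_s<b$, apply it also to $(X-X_s)^2$ on $[s,T_0]$. Add up these identities until time $t$. Each completed crossing contributes $(b-a)^2$, and the initial and the unfinished piece together give $R_t$. This is~\eqref{eq:cross}.

Divide by $b_n-a_n$. The first term on the right is the average of $L^\cdot_{s,t}(X)$ over $(a_n,b_n)$. The stochastic integral tends to zero by dominated convergence, since $I_{(a_n,b_n)}\to0$ pointwise.
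\end{proof}

Next let $Z$ be a continuous $(\cF_t)$-martingale with values in a compact interval $[l,r]$. Let $g$ be continuous on $[l,r]$ and locally Lipschitz on $(l,r)$. Suppose that $X=g(Z)$ is an intrinsic semimartingale, with decomposition $X=X_0+M+A$ in $(\cF^X_t)$. Fix $[l',r']\subset(l,r)$ and $y\in\bbR$, and set
\[
O_\eps=\{x\in(l',r'):|g(x)-y|<\eps\}.
\]
Call a component of $O_\eps$ a \emph{passage} if $g$ takes both values $y\pm\eps$ at its endpoints. Let $m_\eps$ be the function that equals the mean slope of $g$ on each passage and is zero elsewhere.

\begin{lemma}
\label{lem:defect}
Let $s<t$. On the event that $Z$ stays in $(l',r')$ during $[s,t]$,
\[
\frac1\eps\int_{O_\eps}(g'-m_\eps)^2(x)\,L^x_{s,t}(Z)\,dx\le4\Var_{s,t}A+o_\eps,
\]
where $o_\eps\to0$ in probability as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Write $m=m_\eps$, and let $n$ be the number of passages. Since $g'=0$ a.e.\ on $\{g=y\}$,
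\begin{equation}
\label{eq:small}
2\eps n\le\int_{O_\eps}|g'|\,dx\to0,\qquad\int m^2\,dx\le\int_{O_\eps}(g')^2\,dx\to0.
\end{equation}
Call a term negligible if it is $o(\eps)$ in probability. By~\eqref{eq:small}, terms bounded by $C(n+1)\eps^2$ are negligible. So are the integrals $\int_s^tH\,dZ$ with $|H|\le C\eps|m|(Z)$, because their quadratic variation is at most $C\eps^2\sup_xL^x_{s,t}(Z)\int m^2dx$.

On the event in question, $D^X_{s,t}(y-\eps,y+\eps)$ is the sum of $D^Z_{s,t}(P)$ over all passages $P$. Apply~\eqref{eq:cross} to $X$ in $(\cF^X_t)$. Apply it also to $Z$ and each $P$ in $(\cF_t)$, and multiply by $(2\eps/|P|)^2$, which is the value of $m^2$ on $P$. By Proposition~\ref{prop:qv}, $d\la X\ra=g'(Z)^2d\la Z\ra$. Subtracting, we find
\[
\int_{O_\eps}\bigl((g')^2-m^2\bigr)L^x_{s,t}(Z)\,dx=-2\int_s^tK\,dA-2\int_s^tK\,dM+\text{negligible terms},
\]
with $|K|\le2\eps I(|X-y|<\eps)$. The integral with respect to $M$ is negligible because $d\la X\ra$ does not charge $\{X=y\}$. The first term is at most $4\eps\Var_{s,t}A$.

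Since $(g'-m)^2=(g')^2-m^2-2m(g'-m)$, it remains to treat $m(g'-m)$. This function has integral zero over each passage. So it equals $F''$, where $F'$ is Lipschitz and vanishes off the passages. On a passage, $F'$ is $m$ times the difference between $g$ and its chord. Hence $|F'|\le2\eps|m|$, and the oscillation of $F$ is at most $4n\eps^2$. It follows that
\[
\int F''(x)L^x_{s,t}(Z)\,dx=2\Bigl(F(Z_t)-F(Z_s)-\int_s^tF'(Z)\,dZ\Bigr)
\]
is negligible.
\end{proof}

%============================================
\section{Proofs of Theorems from Section~\protect\ref{sec:main}}
\label{sec:proofs}
Theorems~\ref{th:one} and~\ref{th:43} remain to be proved. The first will be deduced from the following statement.

\begin{proposition}
\label{prop:core}
Let $J=(l,r)$ be bounded, and let $\sigma>0$ be such that $\log\sigma$ has finite variation on $J$. Let $Z$ solve $dZ=\sigma(Z)\,dW$, with $Z_0=z_0\in J$ and absorption at $l$ and $r$. If $g$ is Borel on $[l,r]$ and $X=g(Z)$ is an intrinsic semimartingale, then $g$ has finite limits at $l$ and $r$, is a difference of two convex functions on $J$, and
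\begin{equation}
\label{eq:goal}
\int_J(x-l)(r-x)\,|g''|(dx)<\infty.
\end{equation}
\end{proposition}

The proposition is proved in items~\ref{it:lip}--\ref{it:sum}. We first show that $g'$ vanishes a.e.\ outside an open set on which $g$ is regular. Then we bound the three parts of $g''$: atoms in this set, atoms at the ends of its components, and the atomless part.

\newitem
\label{it:lip}
\emph{The function $g$ is locally Lipschitz.}
The process $Z$ hits any $x\in J$ with positive probability, and it covers a neighbourhood of $x$ immediately afterwards. As $X$ is right-continuous, $g$ is continuous at $x$. As $X$ has a left limit at the absorption time, $g$ has finite limits at $l$ and $r$. After subtracting from $X$ its only possible jump, we may assume that $g$ is continuous on $[l,r]$.

Write $X=X_0+M+A$ in $(\cF^X_t)$. Fix a bounded $(\cF^X_t)$-stopping time $\tau$ such that $\la X\ra_\tau$ and $\Var A_\tau$ are bounded, and such that $Z_\tau$ takes each of the values $l$ and $r$ with positive probability. By Tanaka's formula, $G(x):=\EE L^x_\tau(Z)$ equals $2\EE(x-Z_\tau)^+$ for $x\le z_0$ and $2\EE(Z_\tau-x)^+$ for $x\ge z_0$. So $G$ is continuous and
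\begin{equation}
\label{eq:G}
G(x)\ge c\,(x-l)(r-x).
\end{equation}
The same formula shows that $\kappa:=\sup_y\EE L^y_\tau(X)+2\EE\Var A_\tau$ is finite. Taking expectations in~\eqref{eq:cross}, we get
\[
(b-a)\,\EE D^X_{0,\tau}(a,b)\le\kappa,\qquad
(x'-x)\,\EE D^Z_{0,\tau}(x,x')\ge\min_{[x,x']}G-2(x'-x).
\]
If $g(x)\ne g(x')$, each crossing of $(x,x')$ by $Z$ contains a crossing by $X$ of the interval between $g(x)$ and $g(x')$. Hence $g$ is locally Lipschitz on $J$, and
\begin{equation}
\label{eq:Gg}
G\,|g'|\le\kappa\quad\text{a.e.\ on }J.
\end{equation}

\newitem
\label{it:reg}
\emph{Regular points.}
Let $U$ be the set of $z\in J$ such that, as $x\to z$, the quotient $(g(x)-g(z))/(x-z)$ has a positive lower limit or a negative upper limit. Clearly $g'=0$ a.e.\ off $U$. We claim that near each $z\in U$ the function $g$ is monotone and bi-Lipschitz, and $g'$ has a version of finite variation. In particular, $U$ is open.

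Replacing $g$ by $-g$ if necessary, assume that the quotient is at least $\gamma>0$ on a compact interval $V\subset J$ centred at $z$. Put $y=g(z)$. Since $G(z)>0$, there are $s<t$ such that
\[
\Omega_0=\{Z_u\in V\text{ for all }u\in[s,t],\ L^z_{s,t}(Z)>0\}
\]
has positive probability. For small $h$ we have $D^X_{s,t}(y,y+\gamma h)\ge D^Z_{s,t}(z,z+h)$. So~\eqref{eq:crosslim} gives
\begin{equation}
\label{eq:pos}
L^y_{s,t}(X)\ge\gamma L^z_{s,t}(Z)>0\quad\text{a.s.\ on }\Omega_0.
\end{equation}

(a) Suppose that there are $z<v<v'$, arbitrarily close to $z$, with $g(v)>g(v')$. Let $p$ minimise $g$ on $V\cap[v,\infty)$, let $x_1$ maximise $g$ on $V\cap(-\infty,p]$, and let $x_2$ minimise $g$ on $[x_1,p]$. Put $b=g(x_1)$ and $a=g(x_2)$. Then $z<x_1<x_2$, $y<a<b$, and
\[
g\le b\ \text{ on }V\cap(-\infty,x_2],\qquad g\ge a\ \text{ on }V\cap[x_1,\infty).
\]
Moreover $\gamma(p-z)\le g(v)-y$, so $b\to y$ as $v\to z$. Points of $V$ where $g<a$ lie to the left of $x_1$, and points where $g>b$ lie to the right of $x_2$. So on $\Omega_0$, for any $\eta>0$, the process $Z$ traverses $[x_1,x_2]$ during each crossing of $(a-\eta,b+\eta)$ by $X$, and
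\[
D^X_{s,t}(a,b)\ge3D^X_{s,t}(a-\eta,b+\eta).
\]
Let $v\to z$, with $\eta\le a-y$ and $\eta=o(b-a)$. By~\eqref{eq:crosslim}, $L^y_{s,t}(X)\ge3L^y_{s,t}(X)$ on $\Omega_0$, which contradicts~\eqref{eq:pos}. Thus $g$ is nondecreasing on a right neighbourhood of $z$.

(b) Suppose that there are $z<x_n<x_n'$, with $x_n'\to z$, such that the mean slope of $g$ on $[x_n,x_n']$ tends to zero. Moving $x_n$ towards $z$, we may assume that these slopes are positive. Put $a_n=g(x_n)$ and $b_n=g(x_n')$, and choose $\eta_n$ as in~(a). For large $n$, monotonicity gives
\[
D^X_{s,t}(a_n-\eta_n,b_n+\eta_n)\le D^Z_{s,t}(x_n,x_n')\quad\text{on }\Omega_0.
\]
Multiply by $b_n-a_n=o(x_n'-x_n)$. Then~\eqref{eq:crosslim} yields $L^y_{s,t}(X)=0$ on $\Omega_0$, again a contradiction.

The left side of $z$ is treated in the same way, using $-Z$ and $-X$. So we can shrink $V$, and choose $\Omega_0$ anew, to make $g$ increasing and bi-Lipschitz on $V$.

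(c) Under $\QQ=\PP(\,\cdot\,|\Omega_0)$ the restrictions of $X$ and $Z$ to $[s,t]$ generate the same filtration. By Proposition~\ref{prop:filt} both are semimartingales in it. Take a stopping time $T\in[s,t]$ of this filtration up to which their martingale parts and the variations of their drifts are bounded, and such that $\QQ(L^z_{s,T}(Z)>0)>0$. By Tanaka's formula the functions
\[
\Lambda_X(a)=\EE_\QQ L^a_{s,T}(X),\qquad\Lambda_Z(x)=\EE_\QQ L^x_{s,T}(Z)
\]
have locally finite variation. The local time of $Z$ is continuous in $x$, so by Fatou's lemma $\Lambda_Z$ is bounded away from zero near $z$. The occupation times formula gives $\Lambda_X\circ g=g'\Lambda_Z$ a.e.\ on $V$. This proves the claim.

From now on we take $\sigma$ right-continuous, $g'$ right-continuous on $U$, and $g'=0$ off $U$. Then~\eqref{eq:Gg} holds everywhere. Put $w=|g'|\sigma$ on $J$ and $w(l)=w(r)=0$. We have
\begin{equation}
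\label{eq:w}
\{w>0\}=U,\qquad\la X\ra_t=\int_0^tw^2(Z_u)\,du.
\end{equation}

\newitem
\label{it:atoms}
\emph{Atoms in $U$.}
Suppose that $Z$ stays in one component of $U$ during $[s,t]$. By the occupation times formula,
\begin{equation}
\label{eq:LL}
L^{g(x)}_{s,t}(X)=|g'(x)|\,L^x_{s,t}(Z)
\end{equation}
for a.e.\ $x$ in this component. Both sides have one-sided limits, so there are at most countably many exceptions. For any $x$ in the component and $y=g(x)$, Proposition~\ref{prop:lt} now gives
\begin{equation}
\label{eq:jump}
g''(\{x\})L^x_{s,t}(Z)=L^y_{s,t}(X)-L^{y-}_{s,t}(X)=2\int_s^tI(Z_u=x)\,dA_u.
\end{equation}
The set $\{Z=x\}$ carries $dL^x(Z)$ and is covered by such time intervals. Hence $|g''(\{x\})|\,dL^x(Z)=2I(Z=x)|dA|$, and
\begin{equation}
\label{eq:est1}
\sum_{x\in U}G(x)\,|g''(\{x\})|\le2\,\EE\Var A_\tau.
\end{equation}

\newitem
\label{it:ends}
\emph{Ends of components.}
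Let $e\in J$ be an end of a component of $U$; a point that ends two components is counted twice. Let $\gamma_e$ be the lower limit of $|g'|$ at $e$ from within the component. We show that
\begin{equation}
\label{eq:est2}
\sum_eG(e)\,\gamma_e\le40\,\EE\Var A_\tau.
\end{equation}
By symmetry, let the component lie to the left of $e$, with $g$ increasing on it. Let $0<\gamma<\gamma_e$ and $y=g(e)$. Since $e\notin U$, there is a sequence $h\downarrow0$ along which $g(e+h)-y\le o(h)$. Let $x_*$ maximise $g$ on $[e,e+h]$, and put
\[
\eps=g(x_*)-y+\gamma h.
\]
We use the notation of Lemma~\ref{lem:defect}, with $l'<e<r'$. The number $m=m_\eps(e)$ is bounded as $h\downarrow0$.

If $m\le\gamma/2$, consider the interval ending at $e$ on which $g$ rises from $y-\eps$ to $y$. On it $(g'-m)^2\ge\gamma g'/4$, so the integral of $(g'-m)^2$ is at least $\gamma\eps/4$.

If $m>\gamma/2$, then $e$ lies in a passage at whose right end $g=y+\eps$. This passage contains $[e,e+h]$. Integrate the inequality $(g'-m)^2\ge m(m-2g')$ over $[e,e+h]$ and over $[x_*,e+h]$. This gives
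\[
\int_e^{e+h}(g'-m)^2dx\ge\gamma\max\{\gamma h/4,\ g(x_*)-y\}-o(h)\ge\gamma\eps/5-o(\eps).
\]

In both cases the interval of integration shrinks to $e$. Lemma~\ref{lem:defect} thus shows that $\gamma L^e_{s,t}(Z)\le20\Var_{s,t}A$ when $Z$ stays in $(l',r')$ during $[s,t]$. As in item~\ref{it:atoms}, $\gamma_e\,dL^e(Z)\le20I(Z=e)|dA|$. Summing over $e$ gives~\eqref{eq:est2}.

\newitem
\label{it:diffuse}
\emph{The atomless part.}
On $U$ we have $g'=\sgn(g')w/\sigma$, and therefore
\begin{equation}
\label{eq:split}
d(g')_c=\sgn(g')\,\sigma^{-1}dw_c-g'\,d(\log\sigma)_c.
\end{equation}
The second term is controlled by~\eqref{eq:Gg}. The point is that the drift produced by the first term can be observed from $X$, even if the component containing $Z$ cannot. Let $V_\sigma$ be the variation of $\log\sigma$ on $J$. We prove that
\begin{equation}
\label{eq:est3}
\int_UG\,\sigma^{-1}|dw_c|\le2\,\EE\Var A_\tau+\kappa V_\sigma.
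\end{equation}

Fix $\delta,\eta>0$, and set
\[
F=\{g(l),g(r)\}\cup\{g(e):\gamma_e\sup\sigma\ge\delta\}.
\]
By~\eqref{eq:est2}, the ends occurring here can accumulate only at $l$ and $r$. So $F$ is compact and countable. Call $t$ \emph{good} if a.s.\ $\la X\ra$ has derivative $w^2(Z_t)$ at $t$. By~\eqref{eq:w} and Fubini's theorem, almost every $t$ is good. For a good $t$ and $t'>t$, let $T$ be the minimum of $t'$, $\tau\vee t$ and
\[
\inf\bigl\{u\ge t:\dist(X_u,F)\le\eta,\text{ or }s\mapsto\la X\ra_s-\delta^2s\text{ is not nondecreasing on }[t,u]\bigr\}.
\]
This is an $(\cF^X_u)$-stopping time.

On $\{T>t\}$ the process $Z$ stays in one component of $U$ during $[t,T]$. Indeed, $w(Z_t)\ge\delta$, so $Z_t\in U$. Suppose that $Z$ reaches an end $e$ of this component by time $T$. Then $g(e)\notin F$, so $e\in J$ and $\gamma_e\sup\sigma<\delta$. Hence $w<\delta$ on some interval between $Z_t$ and $e$. But $Z$ spends a positive time in that interval, contrary to the definition of $T$.

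The It\^o--Tanaka formula and~\eqref{eq:split} now give, for $u\ge t$,
\begin{equation}
\label{eq:dec}
X_{u\wedge T}-X_t=\int_t^{u\wedge T}g'(Z)\,dZ+\Xi_u+\Theta_u,
\end{equation}
where, with $L^x=L^x_{t,u\wedge T}(Z)$,
\begin{align*}
\Xi_u&=\frac12\int_UL^x\sgn(g')\,\sigma^{-1}dw_c+\frac12\sum_{x\in U}L^xg''(\{x\}),\\
\Theta_u&=-\frac12\int_UL^xg'\,d(\log\sigma)_c.
\end{align*}
The stochastic integral in~\eqref{eq:dec} is an $(\cF_u)$-martingale, as $\la X\ra_\tau$ is bounded.

We check that $\Xi$ is $(\cF^X_u)$-adapted. On $\{T>t\}$ let $v=w\circ g^{-1}$, where $g$ is inverted on the component containing $Z_t$. By~\eqref{eq:LL} and~\eqref{eq:jump},
\[
\Xi_u=\frac12\int L^y_{t,u\wedge T}(X)\frac{dv_c(y)}{v(y)}+\frac12\sum_y\bigl(L^y_{t,u\wedge T}(X)-L^{y-}_{t,u\wedge T}(X)\bigr).
\]
The integral involves only the values $v(y+)$ at interior points $y$ of $X([t,u\wedge T])$. By~\eqref{eq:w} they are measurable functionals of the path of $X$:
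\[
v(y+)^2=\lim_{\eps\downarrow0}\frac{\int_t^{u\wedge T}I_{(y,y+\eps)}(X_s)\,d\la X\ra_s}{\int_t^{u\wedge T}I_{(y,y+\eps)}(X_s)\,ds}.
\]

So $\Gamma=A_{\cdot\wedge T}-A_t-\Xi$ is continuous, $(\cF^X_u)$-adapted and of finite variation. By~\eqref{eq:dec}, $\Gamma-\Theta$ is an $(\cF_u)$-martingale minus an $(\cF^X_u)$-martingale. By~\eqref{eq:Gg}, $\Theta$ has integrable variation. Hence $\Gamma$ is the dual $(\cF^X_u)$-predictable projection of $\Theta$, and
\[
\EE\Var_{t,T}\Xi\le\EE\Var_{t,T}A+\EE\Var_{t,T}\Theta.
\]
For a signed measure $\nu$ the variation of $\int L^x\nu(dx)$ is $\int L^x|\nu|(dx)$, because $dL^x$ is carried by $\{Z=x\}$; see \cite[Sec.~7]{MU}. Therefore
\begin{multline}
\label{eq:piece}
\EE\int_UL^x_{t,T}(Z)\,\sigma^{-1}|dw_c|\\
\le2\,\EE\Var_{t,T}A+\EE\int_UL^x_{t,T}(Z)\,|g'|\,|d\log\sigma|.
\end{multline}

Take good times $t_1<\dots<t_k$, with $t_k$ above the bound for $\tau$. Sum~\eqref{eq:piece} over $(t,t')=(t_j,t_{j+1})$, and write $T_j$ for the corresponding stopping times. By~\eqref{eq:Gg}, the sum is at most the right-hand side of~\eqref{eq:est3}. Let $t_1$ and the mesh tend to zero. Suppose that $w$ is continuous at $x$, $w(x)>\delta$ and $\dist(g(x),F)>\eta$. Then every $u\in(0,\tau)$ with $Z_u=x$ eventually lies in some $[t_j,T_j)$. By Fatou's lemma, \eqref{eq:est3} holds with $U$ replaced by the set of such $x$. The discontinuities of $w$ in $U$ and the set $U\cap g^{-1}(F)$ are countable, so $dw_c$ does not charge them. Letting $\eta\downarrow0$ and then $\delta\downarrow0$, we obtain~\eqref{eq:est3}.

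\newitem
\label{it:sum}
\emph{End of the proof of Proposition~\ref{prop:core}.}
By~\eqref{eq:Gg}, \eqref{eq:est1}, \eqref{eq:split} and~\eqref{eq:est3}, we have $\int_UG\,d|g''|<\infty$. So on each component $U_j$ the function $g'$ has a limit at each end $e\in J$, of absolute value $\gamma_e$. The distributional derivative of $g'I_{U_j}$ on $J$ is the measure $\nu_j$ made of $g''|_{U_j}$ and atoms of size $\gamma_e$ at these ends. By~\eqref{eq:est2}, $\sum_j\int G\,d|\nu_j|<\infty$. Since $g'=\sum_jg'I_{U_j}$ locally in $L^1$, the distribution $g''$ on $J$ is the measure $\sum_j\nu_j$. Now~\eqref{eq:G} gives~\eqref{eq:goal}.

\newitem
\emph{Proof of Theorem~\ref{th:one}.}
The process $Z=\sfs(Y)$ is a driftless diffusion with coefficient $(\sfs'|\sigma|)\circ\sfs^{-1}$. By~\eqref{eq:bv1}, the logarithm of this coefficient has locally finite variation. Let $g(Y)$ be an intrinsic semimartingale. By Proposition~\ref{prop:filt}(iii), it remains one when stopped at the exit time of $Y$ from a subinterval of $J$.

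For compact subintervals, Proposition~\ref{prop:core} shows that $g\circ\sfs^{-1}$ is a difference of convex functions. So is $g$, because $\sfs'$ is locally absolutely continuous. This proves~(i).

Under~\eqref{eq:bv2} the subinterval may extend to the exit points. Then~\eqref{eq:goal} is the condition of Proposition~\ref{prop:MU}(ii) for $Z$ and $g\circ\sfs^{-1}$. So $g(Y)$ is an $(\cF_t)$-semimartingale; the values of $g$ at the exit points only affect a single jump at $\zeta$. The converse is Stricker's theorem.

\newitem
\label{it:odd}
\emph{A time reversal estimate.}
We turn to Theorem~\ref{th:43}. By scaling it suffices to work on $[0,1]$. Write~\eqref{eq:fuk} as $X=X_0+M+N$. For $n\ge2$ put $h=1/n$, and let $\delta_k$ denote the increment over $[kh,(k+1)h]$. We claim that for \emph{every} $f$ with Lipschitz constant one,
\begin{equation}
\label{eq:odd}
S_n:=\sum_{k=0}^{n-1}\delta_kX\,\delta_kN\quad\text{satisfies}\quad\EE S_n^2\le Ch\log^2n.
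\end{equation}
By mollification and Fatou's lemma we may assume that $f$ is smooth, so that $N=\frac12\int_0^\cdot\Delta f(B_u)\,du$.

Let $\Pi_k=\delta_kX\,\delta_kN$ and $u(x)=\EE_x\Pi_0$. Since $N=X-X_0-M$, we have $\EE_x\Pi_0^2\le Ch^2$ and $|u|\le Ch$. Reversal of time on $[0,h]$ preserves the measure $\int\PP_x\,dx$. It leaves $\delta_0N$ unchanged and changes the sign of $\delta_0X$. So, for integrable $\phi$,
\begin{align*}
\Bigl|\int u\phi\,dx\Bigr|&=\frac12\Bigl|\int\EE_x\bigl[\Pi_0(\phi(x)-\phi(B_h))\bigr]dx\Bigr|\\
&\le Ch\int\bigl(\EE_x|\phi(B_h)-\phi(x)|^2\bigr)^{1/2}dx.
\end{align*}
Take for $\phi$ a translate of the heat kernel $p_t$, $t\ge h$, or of one of its first derivatives. Use the mean value theorem and the bound $|\nabla^jp_t(x)|\le Ct^{-(d+j)/2}e^{-|x|/\sqrt t}$ for $j=1,2$. For the heat semigroup $P_t$ this gives
\[
|P_tu|\le Ch^{3/2}t^{-1/2},\qquad|\nabla P_tu|\le Ch^{3/2}t^{-1}.
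\]
Hence $v_j=\sum_{j<k<n}P_{(k-j)h}u$ satisfies $|v_j|\le C\sqrt h$ and $|\nabla v_j|\le C\sqrt h\log n$. The martingale
\[
\EE[S_n|\cF_{jh}]=\sum_{k<j}\Pi_k+I(j<n)\,u(B_{jh})+v_j(B_{jh}),\qquad j=0,\dots,n,
\]
starts at a value of size at most $C\sqrt h$. Each of its $n$ increments has $L^2$-norm at most $Ch\log n$. This proves~\eqref{eq:odd}.

\newitem
\emph{Proof of Theorem~\ref{th:43}.}
Take $n=2^j$ and fix $a<1/2$. By~\eqref{eq:odd} and the Borel--Cantelli lemma, $S_n=O(2^{-ja})$ a.s. This extends to locally Lipschitz $f$, since $B([0,1])$ is bounded.

Let $V$ be a continuous semimartingale, in any filtration, whose paths are H\"older continuous of every order below $1/2$. Then
\begin{equation}
\label{eq:qv}
\sum_k(\delta_kV)^2-\la V\ra_1=O(2^{-ja})\quad\text{a.s.}
\end{equation}
Indeed, the left-hand side is $2\int_0^1H^j\,dV$, where $H^j_t=V_t-V_{h\lfloor t/h\rfloor}$, and $\sup|H^j|=O(2^{-ja'})$ for some $a'>a$. This deals with the finite variation part of $V$. The increasing process $\sum_j4^{ja}\int_0^\cdot(H^j)^2d\la V\ra$ is finite and continuous. Once it is made bounded by stopping, the sum over $j$ of $4^{ja}$ times the squared martingale part of $\int_0^1H^jdV$ has finite mean. So~\eqref{eq:qv} holds.

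Apply~\eqref{eq:qv} to $M$ in $(\cF_t)$ and to $X$ in $(\cF^X_t)$. By Proposition~\ref{prop:qv}, $\la X\ra_1=\la M\ra_1$. Therefore
\[
\sum_k(\delta_kN)^2=\sum_k(\delta_kM)^2-\sum_k(\delta_kX)^2+2S_n=O(2^{-ja})\quad\text{a.s.}
\]
For $4/3<p\le2$, H\"older's inequality gives $\sum_k|\delta_kN|^p=O(2^{j(1-p(1+a)/2)})$. This decays geometrically if $a$ is close to $1/2$. Up to its endpoints, every subinterval of $[0,1]$ is a union of non-overlapping dyadic intervals, at most two of each generation. By continuity and Minkowski's inequality, the $p$-variation norm of $N$ is thus at most $2\sum_{j\ge0}(\sum_k|\delta_kN|^p)^{1/p}<\infty$. The case $p>2$ follows, and the proof is complete.

%============================================
\appendix
\section{Known Results on Semimartingales}
\label{app}

\begin{proposition}
\label{prop:filt}
(i) \textup{(Stricker~\cite{Stricker})} A semimartingale remains a semimartingale in every smaller filtration to which it is adapted.

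(ii) \textup{(\cite[Ch.~II]{Protter})} A $\PP$-semimartingale is a $\QQ$-semimartingale if $\QQ\ll\PP$.

(iii) \textup{(Jeulin and Yor, see \cite[Ch.~IV]{Jeulin})} Let $X$ be a semimartingale and $T$ any random time. Then $X^T$ is a semimartingale in the smallest enlargement of the filtration that makes $T$ a stopping time. In particular, $X^T$ is an intrinsic semimartingale.
\end{proposition}

\begin{proposition}[{\cite[Ch.~VI, Th.~1.7]{RY}}]
\label{prop:lt}
The local time of a continuous semimartingale $X$ with finite variation part $A$ has a version that is continuous in $t$ and c\`adl\`ag in $y$, and $L^y_t-L^{y-}_t=2\int_0^tI(X_u=y)\,dA_u$.
\end{proposition}

\begin{proposition}
\label{prop:qv}
(i) \textup{(\cite[Th.~1.2]{Lowther})} If $Z$ is a real continuous semimartingale and $g$ is locally Lipschitz, then $g(Z)-\int g'(Z)\,dZ$ has zero quadratic variation. Hence $g(Z)$ has quadratic variation $\int g'(Z)^2d\la Z\ra$.

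(ii) \textup{(\cite[Sec.~5.2]{FOT})} If $f$ is locally Lipschitz on $\bbR^d$, then the quadratic sums of $N^f$ along the dyadic partitions of $[0,1]$ tend to zero in probability.
\end{proposition}

In~\cite{FOT} statement~(ii) is proved with Lebesgue measure as the initial law. It passes to a fixed starting point because the law of $B_\delta$ is absolutely continuous and, for Lipschitz $f$, the interval $[0,\delta]$ contributes $O(\delta)$ in mean.

\begin{proposition}[{\cite[Rem.~3.1, Th.~3.2 and the end of Sec.~3]{MU}}]
\label{prop:MU}
Let $Y$ solve~\eqref{eq:sde} with $\mu\equiv0$.

(i) If $g(Y)$ is an $(\cF_t)$-semimartingale, then $g$ is a difference of two convex functions on $J$.

(ii) Let $g$ be such a difference, finite and continuous at the exit points. Then $g(Y)$ is an $(\cF_t)$-semimartingale if and only if $|x-e|$ is $|g''|(dx)$-integrable near each exit point $e$.
\end{proposition}

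\end{document}
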